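\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\dsk}{d_{\mathrm{SK}}}
\newcommand{\longdto}{\overset{d}{\longrightarrow}}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[On the fluctuations of QuickSelect]{A short proof of the functional limit theorem for the fluctuations of QuickSelect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
QuickVal is the variant of the Quickselect algorithm that searches for a value $\alpha\in[0,1]$ instead of a rank. Ischebeck and Neininger proved that the fluctuations of its number of key comparisons, as a process in $\alpha$, converge in $D[0,1]$ to a mixture of Gaussian processes.

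We give a short, self-contained proof of their theorem. It rests on a fourth moment bound for a single node of the binary search tree, which follows by induction on the depth, and on the classical multivariate central limit theorem. The limit process is written in terms of one Brownian bridge.
\end{abstract}
\maketitle

\section{Introduction and results}

Hoare's algorithm Quickselect, or FIND \cite{Hoare}, dates from 1961 and finds the key of a prescribed rank in a list of distinct numbers. It compares one key, the pivot, with all the others and so splits the list into the smaller and the larger keys. Unless the pivot is the key sought, it continues in the part that contains this key. We work in the usual model. The list is $(U_1,\dots,U_n)$ for an i.i.d.\ sequence $(U_i)_{i\in\N}$ of uniform random variables on $[0,1]$, the pivot is the first key of the current list, and splitting preserves the order of arrival.

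The variant QuickVal \cite{VCFF,FN} is given a value $\alpha\in[0,1]$ in place of a rank. It continues with the smaller keys if $\alpha$ is less than the pivot and with the larger keys otherwise, until the list is empty. Let $S_{\alpha,n}$ be the number of comparisons between keys that it makes.

The runs for all $\alpha$ and $n$ are encoded by the binary search tree of $(U_i)_{i\in\N}$, for which we keep the notation of \cite{FN,IN}. After discarding a null set, the $U_i$ are distinct and form a dense subset of $(0,1)$. The nodes of the tree are the words $\phi\in\{0,1\}^*$, the root is the empty word $\epsilon$, and $|\phi|$ is the depth of $\phi$. Starting from $L_\epsilon:=0$ and $R_\epsilon:=1$, put
\begin{gather*}
 \tau_\phi:=\min\{i\in\N \mid L_\phi<U_i<R_\phi\},\qquad I_\phi:=R_\phi-L_\phi,\\
 L_{\phi0}:=L_\phi,\qquad R_{\phi0}:=L_{\phi1}:=U_{\tau_\phi},\qquad R_{\phi1}:=R_\phi .
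\end{gather*}
Thus $\tau_\phi$ is the time at which node $\phi$ receives its key. Let $A_\phi:=[L_\phi,R_\phi)$, with the point $1$ added if $R_\phi=1$. For each $k$ the intervals $A_\phi$ with $|\phi|=k$ partition $[0,1]$. The node at depth $k$ whose interval contains $\alpha$ is denoted by the index $\alpha,k$, as in $A_{\alpha,k}$, $I_{\alpha,k}$ and $\tau_{\alpha,k}$. The pivot at $\phi$ is compared with the later keys in $A_\phi$, so
\begin{equation*}
 S_{\alpha,n}=\sum_{k=0}^\infty\sum_{|\phi|=k}S_{\phi,n}\one_{A_\phi}(\alpha),
 \qquad\text{where}\quad
 S_{\phi,n}:=\sum_{\tau_\phi<i\le n}\one_{A_\phi}(U_i).
\end{equation*}

The first order behaviour is described by
\begin{equation}\label{eq:S}
 S_\alpha:=\sum_{k=0}^\infty I_{\alpha,k},\qquad \alpha\in[0,1].
\end{equation}
Gr\"ubel and R\"osler \cite{GR} obtained this process as the weak limit of the scaled cost of a version of FIND, and Fill and Nakama \cite{FN} proved $S_{\alpha,n}/n\to S_\alpha$ almost surely for each $\alpha$. The second order is described by
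\begin{equation*}
 G_n:=\left(\frac{S_{\alpha,n}-nS_\alpha}{\sqrt n}\right)_{\alpha\in[0,1]}.
\end{equation*}
Its value at a fixed $\alpha$ is asymptotically mixed normal, by Matterer \cite{Mat} and Fill and Matterer \cite{FM}. Ischebeck and Neininger \cite{IN}, see also \cite{INabs}, proved that the whole process converges in the space $D[0,1]$ of c\`adl\`ag functions with the Skorokhod metric $\dsk$. The purpose of this note is a simpler proof of that result. Their theorems on other cost measures and on path properties are not treated here.

\subsection{Results}
Let $B$ be a standard Brownian bridge on $[0,1]$, independent of $(U_i)_{i\in\N}$, and put
\begin{equation*}
 Z_\phi:=B(R_\phi)-B(L_\phi),\qquad \F_\infty:=\sigma\bigl(I_\phi\mid\phi\in\{0,1\}^*\bigr).
\end{equation*}
The endpoints $L_\phi,R_\phi$ are sums of interval lengths and hence $\F_\infty$-measurable. Given $\F_\infty$, the family $(Z_\phi)$ is therefore centred Gaussian with
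\begin{equation}\label{eq:covZ}
 \Cov(Z_\phi,Z_\psi\mid\F_\infty)=|A_\phi\cap A_\psi|-I_\phi I_\psi,
\end{equation}
where $|A|$ is the length of an interval $A$.

\begin{theorem}[{Ischebeck and Neininger \cite[Theorem 1.1]{IN}}]\label{thm:main}
Almost surely, the series
\begin{equation}\label{eq:Ginf}
 G_\infty:=\sum_{k=0}^\infty\sum_{|\phi|=k}Z_\phi\one_{A_\phi}
\end{equation}
converges uniformly on $[0,1]$, and
\begin{equation*}
 G_n\longdto G_\infty\quad\text{in }(D[0,1],\dsk)\qquad(n\to\infty).
\end{equation*}
Given $\F_\infty$, the process $G_\infty$ is centred Gaussian with covariance function
\begin{equation}\label{eq:Sigma}
 \Sigma_{\infty,\alpha,\beta}=\sum_{k=0}^{J}\sum_{j=0}^\infty I_{\alpha,j\vee k}
 +\one_{\{\alpha\ne\beta\}}(J+1)\sum_{k=J+1}^\infty I_{\beta,k}-S_\alpha S_\beta,
 \qquad\alpha,\beta\in[0,1],
\end{equation}
where $J:=\sup\{k\in\N_0\mid\tau_{\alpha,k}=\tau_{\beta,k}\}\in\N_0\cup\{\infty\}$.
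\end{theorem}

\begin{remark}
In \cite[Section 2.4]{IN} the $Z_\phi$ are introduced as the joint limits of the fluctuations at the single nodes. The proof of Lemma~\ref{lem:top} shows that these limits are the bridge increments above. The term $-I_\phi I_\psi$ of \eqref{eq:covZ} is missing from the covariance displayed there, but it is present in the variance $I_\phi-I_\phi^2$ used afterwards.
\end{remark}

\begin{remark}
The proof in \cite{IN} has four main ingredients: a perturbation of the data that makes them independent of $\F_\infty$, Chernoff bounds, results on the height of random binary search trees, and a convergence criterion derived from the characterization of tightness in $D[0,1]$. For more general costs, \cite[Section 2.6]{IN} gives a second argument. It keeps the perturbation and the criterion, and bounds moments by conditioning on $\tau_\phi$ and comparing $\tau_\phi$ with sums of geometric variables.

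The proof below needs none of the four ingredients and no estimate of $\tau_\phi$. The main new step is Lemma~\ref{lem:node}. It applies the decomposition of the tree at the root to the cost of one node, and obtains a bound for all depths and all $n$ in a single induction.
\end{remark}

\begin{remark}
The other ideas are borrowed. Cutting the tree at a fixed level is common to \cite{FM} and \cite{IN}. For a single $\alpha$, Fill and Matterer \cite{FM} apply the central limit theorem to the keys that arrive after the last pivot above the cut, and Lemma~\ref{lem:top} is the vector form of their argument. Gr\"ubel \cite[Section 4]{Gr} has a closely related limit theorem for subtree sizes in the product topology. A maximum over a level is bounded by a sum of moments in \cite[Lemma 1]{GR} and, with fourth moments, in \cite[Section 2.6]{IN}. The decomposition at the root was applied to the residual of the total cost in \cite{BF,Ne} for Quicksort and in \cite[Section 3]{FM} for $\alpha=0$.
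\end{remark}

\section{Proofs}
Section~\ref{sec:weak} fixes the test functions, and Section~\ref{sec:root} contains the moment bound. The convergence in Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and the covariance is computed in Section~\ref{sec:cov}. We write $\|X\|_4:=\E[X^4]^{1/4}$ for a real random variable $X$, and $\|x\|_\infty$ for the supremum norm of $x\in D[0,1]$.

\subsection{On weak convergence in \texorpdfstring{$D[0,1]$}{D[0,1]}}\label{sec:weak}
The Borel $\sigma$-algebra of $(D[0,1],\dsk)$ is generated by the evaluation maps, and $\dsk(x,y)\le\|x-y\|_\infty$; see \cite[Section 12]{Bil}. In any metric space, convergence in distribution is equivalent to convergence of the expectations of all bounded Lipschitz functions \cite[Theorem 13.16]{Kl}. So we fix a bounded function $f\colon D[0,1]\to\mathbb R$ with
\begin{equation}\label{eq:lip}
 |f(x)-f(y)|\le\dsk(x,y)\le\|x-y\|_\infty,\qquad x,y\in D[0,1],
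\end{equation}
and have to show $\E[f(G_n)]\to\E[f(G_\infty)]$.

\subsection{Decomposition at the root}\label{sec:root}
Fix $n\in\N$ and a child $j\in\{0,1\}$ of the root. Let $V:=I_j$, which is $U_1$ or $1-U_1$, and let $N$ count the keys among $U_2,\dots,U_n$ that lie in $A_j$. Then $V$ is uniform on $[0,1]$ and, given $V$, the law of $N$ is binomial $B(n-1,V)$. A $B(m,p)$ variable has fourth central moment at most $m+\frac3{16}m(m-1)\le m^2$. Hence
\begin{equation}\label{eq:N}
 \E[N^2]=\frac{n-1}2+\frac{(n-1)(n-2)}3\le\frac{n^2}3,
 \qquad
 \|N-nV\|_4\le\sqrt{n-1}+1\le2\sqrt n .
\end{equation}

List the keys among $U_2,U_3,\dots$ that lie in $A_j$ in their order of arrival, and rescale them by $u\mapsto(u-L_j)/V$ to get a sequence $(U_i')_{i\in\N}$. Given $U_1$ and the arrival times of these keys, the $U_i'$ are i.i.d.\ uniform. So $(U_i')$ is a copy of $(U_i)$ that is independent of $(V,N)$. We mark the quantities built from $(U'_i)$ by a prime. Up to the rescaling, the subtree at $j$ is the search tree of $(U_i')$, and by time $n$ it has received $N$ keys. For every word $\phi$ this gives
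\begin{equation}\label{eq:root}
 I_{j\phi}=VI'_\phi,\qquad S_{j\phi,n}=S'_{\phi,N}.
\end{equation}

Put $q:=4/5$. This value is chosen to satisfy $1/3<q^4<1/2$. Since $\E[V^2]=1/3$ and $I_\phi\le1$, the first identity in \eqref{eq:root} yields
\begin{equation}\label{eq:I}
 \E[I_\phi^4]\le\E[I_\phi^2]=3^{-|\phi|}\le q^{4|\phi|}.
\end{equation}

\begin{lemma}\label{lem:node}
For all $\phi\in\{0,1\}^*$ and $n\in\N_0$,
\begin{equation*}
 \|S_{\phi,n}-nI_\phi\|_4\le50\,q^{|\phi|}\sqrt n .
\end{equation*}
\end{lemma}

\begin{proof}
We use induction on $|\phi|$. For $n=0$ both sides vanish, and at the root $S_{\epsilon,n}-nI_\epsilon=-1$ for $n\ge1$. Suppose that the bound holds for a word $\phi$ of length $k$ and all $n\in\N_0$. For $j\in\{0,1\}$ and $n\ge1$, \eqref{eq:root} gives
\begin{equation*}
 S_{j\phi,n}-nI_{j\phi}=\bigl(S'_{\phi,N}-NI'_\phi\bigr)+(N-nV)\,I'_\phi .
\end{equation*}
Recall that $(V,N)$ is independent of the primed variables. We apply the induction hypothesis to the first term, conditionally on $N$, and \eqref{eq:I} to the second. With \eqref{eq:N} we obtain
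\begin{align*}
 \|S_{j\phi,n}-nI_{j\phi}\|_4
 &\le50\,q^k\,\E[N^2]^{1/4}+\|N-nV\|_4\,q^k\\
 &\le\bigl(50\cdot3^{-1/4}+2\bigr)q^k\sqrt n .
\end{align*}
As $3^{-1/4}<0.76$, the factor in parentheses is at most $40=50q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Let $G_{\phi,n}:=(S_{\phi,n}-nI_\phi)/\sqrt n$ for $n\in\N$, and $G_{\phi,\infty}:=Z_\phi$. For every $n\in\N\cup\{\infty\}$, the series for $G_n$ then has the partial sums
\begin{equation*}
 G_n^{\le K}:=\sum_{|\phi|\le K}G_{\phi,n}\one_{A_\phi},\qquad K\in\N_0 .
\end{equation*}
We treat the levels up to $K$ first.

\begin{lemma}\label{lem:top}
For every $K$ we have $\E[f(G_n^{\le K})]\to\E[f(G_\infty^{\le K})]$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The time $T:=\max_{|\phi|\le K}\tau_\phi$ at which the levels $0,\dots,K$ become full is a finite stopping time for $(U_i)$. Condition on $(T,U_1,\dots,U_T)$. This fixes $A_\phi$ and $S_{\phi,T}$ for all $|\phi|\le K$, while $U_{T+1},U_{T+2},\dots$ remain i.i.d.\ uniform and $B$ remains a Brownian bridge. For $n\ge T$ and $|\phi|\le K$,
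\begin{equation*}
 G_{\phi,n}=\frac{S_{\phi,T}-TI_\phi}{\sqrt n}+\frac1{\sqrt n}\sum_{i=T+1}^n\bigl(\one_{A_\phi}(U_i)-I_\phi\bigr).
\end{equation*}
The first term tends to $0$. The vectors $(\one_{A_\phi}(U_i)-I_\phi)_{|\phi|\le K}$, $i>T$, are i.i.d.\ and centred, with covariances $|A_\phi\cap A_\psi|-I_\phi I_\psi$. By the multivariate central limit theorem, the conditional law of $(G_{\phi,n})_{|\phi|\le K}$ converges weakly to that of $(Z_\phi)_{|\phi|\le K}$.

For fixed intervals, the function $(z_\phi)_{|\phi|\le K}\mapsto f(\sum_{|\phi|\le K}z_\phi\one_{A_\phi})$ is bounded, and it is continuous by \eqref{eq:lip}. So the conditional expectation of $f(G_n^{\le K})$ converges almost surely to that of $f(G_\infty^{\le K})$. Dominated convergence completes the proof.
\end{proof}

The remaining levels are small, uniformly in $n$. Put $\rho:=2^{1/4}q<1$.

\begin{proposition}\label{prop:deep}
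Almost surely, the series \eqref{eq:S} and \eqref{eq:Ginf} converge uniformly on $[0,1]$. For all $n\in\N\cup\{\infty\}$ and $K\in\N_0$,
\begin{equation*}
 \E\bigl[\|G_n-G_n^{\le K}\|_\infty\bigr]\le\delta_K:=50\sum_{k>K}\rho^k .
\end{equation*}
\end{proposition}

\begin{proof}
Given $\F_\infty$, the variable $Z_\phi$ is centred normal with variance at most $I_\phi$, so $\E[Z_\phi^4]\le3\,\E[I_\phi^2]$. By \eqref{eq:I} and Lemma~\ref{lem:node}, the bound $\|X_\phi\|_4\le50q^{|\phi|}$ thus holds for each of the families $X_\phi=I_\phi$, $X_\phi=Z_\phi$ and $X_\phi=G_{\phi,n}$. The $2^k$ intervals of level $k$ are disjoint, so
\begin{equation*}
 \E\Bigl[\Bigl\|\sum_{|\phi|=k}X_\phi\one_{A_\phi}\Bigr\|_\infty\Bigr]
 =\E\Bigl[\max_{|\phi|=k}|X_\phi|\Bigr]
 \le\Bigl(\sum_{|\phi|=k}\E[X_\phi^4]\Bigr)^{1/4}
 \le50\rho^k .
\end{equation*}
Summing over $k$ gives both assertions.
\end{proof}

In particular $G_n$ and $G_\infty$ are almost surely uniform limits of c\`adl\`ag step functions, and so are random elements of $D[0,1]$.

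\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the standard approximation argument, cf.\ \cite[Theorem 3.2]{Bil}. By \eqref{eq:lip} and Proposition~\ref{prop:deep},
\begin{equation*}
 \bigl|\E[f(G_n)]-\E[f(G_\infty)]\bigr|
 \le2\delta_K+\bigl|\E[f(G_n^{\le K})]-\E[f(G_\infty^{\le K})]\bigr| .
\end{equation*}
Let $n\to\infty$, using Lemma~\ref{lem:top}, and then $K\to\infty$. This proves $G_n\longdto G_\infty$. The conditional law of $G_\infty$ is identified in Section~\ref{sec:cov}.
\end{proof}

\begin{remark}
If $Y$ is a bounded measurable function of $U_1,\dots,U_m$, the same proof with $T\vee m$ in place of $T$ gives $\E[Yf(G_n)]\to\E[Yf(G_\infty)]$. Such $Y$ are $L_1$-dense in the integrable functions of $(U_i)_{i\in\N}$. Hence the convergence in Theorem~\ref{thm:main} is stable with respect to the data.
\end{remark}

\subsection{Covariance of the limit process}\label{sec:cov}
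Condition on $\F_\infty$. The processes $G_\infty^{\le K}$ are centred Gaussian and converge almost surely to $G_\infty$. So $G_\infty$ is centred Gaussian, and its covariances are the limits of theirs. By \eqref{eq:covZ},
\begin{equation}\label{eq:double}
 \Cov\bigl(G_\infty(\alpha),G_\infty(\beta)\mid\F_\infty\bigr)
 =\sum_{j,k\ge0}|A_{\alpha,j}\cap A_{\beta,k}|-S_\alpha S_\beta .
\end{equation}
Different nodes of one level have different arrival times $\tau_\phi$. Therefore $A_{\alpha,k}$ and $A_{\beta,k}$ coincide for $k\le J$ and are disjoint for $k>J$. Since $I_{\alpha,k}\to0$ as $k\to\infty$, we have $J=\infty$ exactly when $\alpha=\beta$. The intervals along a path are nested, so
\begin{equation*}
 |A_{\alpha,j}\cap A_{\beta,k}|=
 \begin{cases}
  I_{\alpha,j\vee k}, & k\le J,\\
  I_{\beta,k}, & j\le J<k,\\
  0, & j,k>J.
 \end{cases}
\end{equation*}
Inserting this into \eqref{eq:double} gives \eqref{eq:Sigma} and completes the proof of Theorem~\ref{thm:main}.\qed

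\end{document}
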